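\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\pair}{(\sX_m,\sD_{\underline{\omega}})}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\numberwithin{equation}{section}

\begin{document}
\title[An identity for semi-integral points on Markoff pairs]{A polynomial identity for semi-integral points on Markoff orbifold pairs}
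\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitankin and Uhlemann proved that $\gg B/(\log B)^{1/2}$ Markoff orbifold pairs with parameter $|m|\le B$ have a strict semi-integral point although the Markoff surface has no integral adelic point. We deduce the sharp bound $\gg B$ from one polynomial identity and a congruence modulo $4$. The same identity gives short proofs of their theorems on strong approximation and on the Brauer--Manin obstruction. As complements, we show that the count is asymptotic to $5B/6$ and correct two statements on weak approximation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For an integer $m\neq0,4$, the equation
\begin{equation}\label{eqn:U}
  u_1^2+u_2^2+u_3^2-u_1u_2u_3=m
\end{equation}
defines a smooth Markoff surface $U_m$ over $\QQ$ together with a model $\sU_m$ over $\ZZ$. Ghosh and Sarnak \cite{GS22} proved the integral Hasse principle for almost all of these surfaces, and their Brauer groups were computed in \cite{LM21} and \cite{CTWX20}. Mitankin and Uhlemann \cite{MU24} then took up their semi-integral points, that is, their Campana and Darmon points.

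The principal existence theorem of that paper, \cite[Thm.~1.7]{MU24}, bounds from below the number of $m$ for which $U_m$ carries a semi-integral point while \eqref{eqn:U} is locally insoluble in integers. Our main purpose is to prove it, in the stronger form of Theorem~\ref{thm:count}, from the observation that
\begin{equation}\label{eqn:identity}
  P(k,s)=\Bigl(sk^2+2,\ k+\frac1k,\ sk+\frac1k\Bigr)
  \quad\text{solves \eqref{eqn:U} with}\quad m=k^2+4+s(k^2-1).
\end{equation}
The same points also handle the local-global questions of \cite{MU24}, with which we begin.

\subsection*{Local-global principles}
The closure of $U_m$ in $\PP^3$ is the smooth cubic surface
\begin{equation}\label{eqn:X}
  X_m:\quad x_0(x_1^2+x_2^2+x_3^2)-x_1x_2x_3=mx_0^3 .
\end{equation}
Its boundary consists of the three lines $D_i=\{x_0=x_i=0\}$. Let $\sX_m$ and $\sD_i$ be the schemes over $\ZZ$ with the same equations. A choice of weights $\omega_1,\omega_2,\omega_3\in\ZZ_{\ge2}\cup\{\infty\}$ gives the Markoff orbifold pair $\pair$, where $\sD_{\underline\omega}=\sum_i(1-1/\omega_i)\sD_i$. Throughout the paper the weights are fixed and \emph{at least one of them is finite}.

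According to \cite[Thm.~1.1]{MU24}, weak approximation holds on $X_m$ only when $X_m$ is rational. There is in fact a sparse set of exceptions, beginning with $m=-21$.

\begin{theorem}\label{thm:wa-X}
If $m-4$ is a square, then $X_m$ is rational and satisfies weak approximation. Otherwise $X_m$ is not rational, and it satisfies weak approximation precisely when $m=4-n^2$, where the integer $n\ge3$ has no prime factor $p\equiv3\bmod4$ and either $n$ is odd or $n^2-4\in\QQ_2^{*2}$.
\end{theorem}

For semi-integral points we use the approximation properties of \cite{MNS24}, as in \cite{MU24}.

\begin{theorem}\label{thm:approx}
The following hold for both Campana and Darmon points.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If exactly one weight is finite, then $\pair$ fails weak approximation.
\item If $m-4$ is not a square and $T$ is a finite set of places $v$ with $m-4\in\QQ_v^{*2}$, then $\pair$ fails strong approximation off $T$.
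\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is \cite[Thm.~1.4]{MU24}. Part (i) contains assertions (a) and (b) of \cite[Thm.~1.2(ii)]{MU24}. It also shows that the positive assertion made there for square $m-4$ cannot hold with the stated definition, which includes the real place. We do not revisit \cite[Thm.~1.2(i)]{MU24}, whose proof concerns points on the boundary.
\end{remark}

\subsection*{Strict points}
A semi-integral point is \emph{strict} if it lies on $U_m$. The next result is \cite[Thm.~1.6]{MU24} without the hypothesis imposed there to exclude transcendental Brauer classes.

\begin{theorem}\label{thm:BM}
For every $m\ne0,4$, some strict adelic Darmon point of $\pair$ is orthogonal to all of $\Br U_m$.
\end{theorem}

We come to the main theorem. Let $\pair^*_{\mathrm{st}}(\ZZ)$ denote the set of strict Campana points or the set of strict Darmon points, and put
\[
  N(B)=\#\{|m|\le B\ :\ \sU_m(\bA_\ZZ)=\emptyset,\ \ \pair^*_{\mathrm{st}}(\ZZ)\ne\emptyset\}.
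\]
It is shown in \cite[Thm.~1.7]{MU24} that $N(B)\gg B/(\log B)^{1/2}$.

\begin{theorem}[Main theorem]\label{thm:count}
If $\omega$ is a finite weight, then
\[
  N(B)\ge\frac{B}{2(4^\omega-1)}-1 .
\]
In particular, $N(B)\asymp B$ as $B\to\infty$.
\end{theorem}

The argument of \cite{MU24} fixes $u_1=11$, represents $(m-121)3^{2\omega}$ by a binary quadratic form using genus theory, and counts the admissible $m$ by the Landau--Selberg--Delange method. We simply put $k=2^\omega$ in \eqref{eqn:identity}. Since $m$ is linear in $s$, this gives a Darmon point for every $m$ in an arithmetic progression. No outside result is needed.

The idea behind \eqref{eqn:identity} is that the form $u_1^2-u_2u_1u_3+u_3^2$ splits when $u_2=k+1/k$. Ghosh, Meiri and Sarnak \cite[Prop.~4.4]{GMS21} used this splitting to solve \eqref{eqn:U} over rings in which $k$ and $k^2-1$ are units, such as $\ZZ[1/6]$. What we add is that a congruence on $m$ can replace the inversion of $k^2-1$. The point then meets only one boundary line, with multiplicities that we may prescribe.

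The values of $m$ found in \cite{MU24} serve for all weights at once, whereas our progression depends on $\omega$. A little more work shows that the true leading constant does not.

\begin{theorem}\label{thm:asymp}
The pair $\pair$ has a strict Darmon point for all $m$ outside a set of density zero, and for every $m\neq0,4$ if at least two weights are finite. Consequently $N(B)\sim5B/6$.
\end{theorem}

When all three weights are finite, the existence of strict Campana points also follows from a recent approximation theorem of Wei \cite[Cor.~1.2]{Wei26}, which rests on \cite{SS91} and the Vieta involutions. That theorem does not cover Darmon points or infinite weights. We do not know whether the exceptional set in Theorem~\ref{thm:asymp} is empty when only one weight is finite.

\subsection*{Outline}
Definitions are collected in \S\ref{sec:background}. In \S\ref{sec:Markoff} we verify \eqref{eqn:identity} and prove Theorems~\ref{thm:wa-X}, \ref{thm:approx} and \ref{thm:BM}. Theorems~\ref{thm:count} and \ref{thm:asymp} are proved in \S\ref{sec:existence}. The main theorem uses only Definition~\ref{def:points} and Propositions~\ref{prop:identity} and \ref{prop:progression}.

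\subsection*{Notation}
After permuting the coordinates, we assume that $\omega=\omega_1$ is finite. We put $d=m-4$ and $\bA_\ZZ=\RR\times\prod_p\Zp$. The $p$-adic valuation is $v_p$, and $(\cdot,\cdot)_v$ is the Hilbert symbol at a place $v$ of $\QQ$. Results from papers on arXiv are numbered as they are there.

\section{Semi-integral points and local-global principles}\label{sec:background}
We specialise the definitions of \cite{MNS24} and \cite[\S2]{MU24} to strict points on Markoff pairs.

\subsection{Semi-integral points}
Write $M\in U_m(\Qp)$ as $(x_0:x_1:x_2:x_3)$ with coordinates in $\Zp$, at least one of them a unit. The ideal of $\sD_i$ pulls back to $(x_0,x_i)\subset\Zp$, so the intersection multiplicity of $M$ with $\sD_i$ is
\[
  n_i=\min\{v_p(x_0),v_p(x_i)\}.
\]
We call $(n_1,n_2,n_3)$ the \emph{multiplicities} of $M$.

\begin{definition}\label{def:points}
The point $M\in U_m(\Qp)$ is a \emph{local Darmon point} if each $n_i$ is a multiple of $\omega_i$, and a \emph{local Campana point} if each $n_i$ is zero or at least $\omega_i$. For $\omega_i=\infty$ both conditions mean $n_i=0$. A point of $U_m(\QQ)$ is a \emph{strict} Darmon or Campana point if it meets the corresponding condition at every prime.
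\end{definition}

Darmon points are Campana points, so we need only construct the former.

\subsection{Adelic space and local-global principles}
Let $T$ be a finite set of places. A \emph{strict $T$-adelic point} is a family $(M_v)_{v\notin T}$ with $M_v\in U_m(\QQ_v)$ that is semi-integral at each prime outside $T$ and lies in $\sU_m(\Zp)$ for almost all $p$. We omit $T$ when it is empty. These points form an open part of the semi-integral $T$-adelic space, the rest of which is supported on the boundary.

\emph{Weak approximation} asks that global semi-integral points be dense in the adelic space for the product topology. \emph{Strong approximation off $T$} asks that rational points which are semi-integral outside $T$ be dense in the $T$-adelic space, whose strict part now carries the restricted product topology. To refute either property, it suffices to find a non-empty open subset of the strict part that contains no such global point.

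\subsection{The Brauer--Manin obstruction}
We use the following standard facts \cite{CTS21}. On a smooth variety over $\QQ$ the Brauer group is torsion, and a class over the function field extends to the variety if its residues vanish. For $\beta\in\Br U_m$, the map $M\mapsto\inv_v\beta(M)$ is locally constant on $U_m(\QQ_v)$ and vanishes on $\sU_m(\Zp)$ for almost all $p$. An adelic point $(M_v)$ is \emph{orthogonal} to $\beta$ if $\sum_v\inv_v\beta(M_v)=0$. By reciprocity, this holds for every rational point.

\section{Markoff orbifold pairs}\label{sec:Markoff}
\subsection*{Semi-integral points}
We start with the identity.

\begin{proposition}\label{prop:identity}
For $k\ne0$, the point $P(k,s)$ solves \eqref{eqn:U} with $m=k^2+4+s(k^2-1)$. If $k,s\in\Zp$, then its multiplicities are $(v_p(k),0,0)$.
\end{proposition}

\begin{proof}
The left side of \eqref{eqn:U} equals $u_1^2+(u_2-u_3)^2-(u_1-2)u_2u_3$. At $P(k,s)$ this is
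\[
  (sk^2+2)^2+(s-1)^2k^2-s(k^2+1)(sk^2+1)=k^2+4+s(k^2-1).
\]
In homogeneous coordinates,
\[
  P(k,s)=\bigl(k:k(sk^2+2):k^2+1:sk^2+1\bigr).
\]
The first coordinate divides the second and is coprime to each of the last two. This gives the multiplicities.
\end{proof}

The remaining theorems need a general criterion, variants of which appear in \cite[Prop.~3.2]{MU24} and \cite[Lem.~4.2]{Wei26}.

\begin{lemma}\label{lem:criterion}
A point $(u_1,u_2,u_3)\in U_m(\Qp)$ has $n_2=n_3=0$ if and only if $u_1\in\Zp$. In that case $n_1=\max\{0,-v_p(u_2)\}$.
\end{lemma}

\begin{proof}
Suppose that $n_2=n_3=0$. Either $x_0$ is a unit, or $x_2x_3$ is a unit and \eqref{eqn:X} gives $x_0\mid x_1$. In both cases $u_1\in\Zp$. Conversely, if $u_1\in\Zp$, then $u_2^2-u_1u_2u_3+u_3^2\in\Zp$. Hence $u_2$ and $u_3$ are both integral or have the same negative valuation. With $r=\max\{0,-v_p(u_2)\}$, the coordinates $(p^r:p^ru_1:p^ru_2:p^ru_3)$ give the multiplicities $(r,0,0)$.
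\end{proof}

For fixed $m$, solving \eqref{eqn:identity} for $s$ gives a rational curve
\[
  \phi\colon\bA^1_\QQ\setminus\{0,\pm1\}\longrightarrow U_m,\qquad
  \phi(k)=P\Bigl(k,\frac{d-k^2}{k^2-1}\Bigr).
\]
By Proposition~\ref{prop:identity}, $\phi(k)$ is a local Darmon point whenever $v_p(k)$ is a positive multiple of $\omega$, and $\phi(2)\in\sU_m(\Zp)$ for all $p\ge5$. In particular, strict adelic Darmon points always exist.

\subsection*{Values of the local invariant maps}
As in \cite{LM21} and \cite{CTWX20}, consider the quaternion classes
\[
  \alpha=(u_2^2-4,\,d),\qquad\beta=(u_2-2,\,d).
\]
They lie in $\Br U_m$ because $d=(u_1\mp u_3)^2$ along $u_2=\pm2$. On our curve $u_2^2-4=(k-1/k)^2$ and $u_2-2=(k-1)^2/k$, so
\begin{equation}\label{eqn:pullback}
  \phi^*\alpha=0,\qquad\phi^*\beta=(k,d).
\end{equation}
The next lemma is used only for Theorem~\ref{thm:wa-X}. Let $\Sigma$ be the set of places $v$ at which $\alpha$ takes a non-zero value on $U_m(\QQ_v)$.

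\begin{lemma}\label{lem:places}
The set $\Sigma$ has the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item It contains $\infty$ if and only if $0<m<4$.
\item It contains an odd prime $p$ if and only if $p\mid d$ and $d\notin\Qp^{*2}$.
\item If $d=\pm2n^2$ with $n\in\ZZ$, then it contains $2$.
\item If $d=-n^2$ with $n\in\ZZ$, then it contains $2$ if and only if $n$ is even and $-m\notin\QQ_2^{*2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in\QQ_v$ be such that $A=t^2-4$ and $C=t^2-m=A-d$ are non-zero. The fibre $u_2=t$ is the conic $(2u_1-tu_3)^2-Au_3^2=-4C$. It has a $\QQ_v$-point if and only if $(A,-C)_v=1$, and the rule $(x,y)_v=(x+y,-xy)_v$ gives $(A,-C)_v=(d,AC)_v$. The points on such fibres are dense in $U_m(\QQ_v)$. Thus $v\in\Sigma$ if and only if some $t$ satisfies
\begin{equation}\label{eqn:symbols}
  (A,d)_v=(C,d)_v=-1.
\end{equation}
Over $\RR$ this says that $d<0$ and $t^2<m$, which proves (i).

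For (ii), we may assume that $d\notin\Qp^{*2}$. If $p\nmid d$, then \eqref{eqn:symbols} requires $v_p(A)$ and $v_p(C)$ to be odd. But an odd $v_p(A)$ is positive, and then $C$ is a unit. If $v_p(d)$ is positive and even, take $t=p+2$. If $v_p(d)$ is odd, take an integer $t$ that is not of the form $k+1/k$ modulo $p$. Then $A\equiv C \bmod p$ is a non-residue.

For (iii), take $t=1$. Then $A$ and $C$ are $5$ or $5\mp2$ modulo $8$, so \eqref{eqn:symbols} holds.

In (iv), condition \eqref{eqn:symbols} says that the unit parts of $A$ and $C$ are both $3$ modulo $4$. This fails if $-m$ is a square, since $C$ is then a sum of two squares. It also fails if $n$ is odd: either $t\notin2\ZZ_2$ and $A/t^2\equiv1\bmod4$, or $t\in2\ZZ_2$ and $C\equiv1\bmod4$. Now let $n$ be even and let $-m=2^jh$ be a non-square, with $h$ odd. Every $t\in4\ZZ_2$ meets the condition on $A$. If $h\equiv3\bmod4$, take $t=0$. Otherwise $n\equiv2\bmod4$, so $j\ge5$, and we take $t=2^{\lfloor j/2\rfloor}$. For odd $j$ we get $C=2^{j-1}(1+2h)$. For even $j$ we have $h\equiv5\bmod8$ and $C=2^j(1+h)$. Both meet the condition on $C$.
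\end{proof}

We can now prove the qualitative results.

\begin{proof}[Proof of Theorem~\ref{thm:wa-X}]
If $d$ is a square, then the line $u_1=2$, $u_2-u_3=\sqrt d$ is a section of the conic bundle given by $u_2$. Hence $X_m$ is rational and satisfies weak approximation.

Let $d$ be a non-square. The set $\Sigma$ is finite by Lemma~\ref{lem:places}. Suppose that it is non-empty. Choose a local point with $\alpha\neq0$ at one place of $\Sigma$, and choose $\phi(2)$ at the others. By \eqref{eqn:pullback} and reciprocity, these points cannot be approximated by a rational point. So weak approximation fails, and $X_m$ is not rational.

By Lemma~\ref{lem:places}(ii) and (iii), $\Sigma$ can be empty only if $d=-n^2$. By (i), (ii) and (iv), it is then empty exactly for the $m$ listed in the theorem. For these, none of $m$, $d$ and $md$ is a square. Under that hypothesis $\Br X_m/\Br\QQ$ has order $2$ and is generated by $\alpha$ \cite[Prop.~3.2]{CTWX20}. Thus $X_m$ is not rational, and since $\Sigma=\emptyset$ every adelic point is orthogonal to $\Br X_m$. Contracting $D_1$ gives a quartic del Pezzo surface with a rational point and the same Brauer group. On such a surface the rational points are dense in the Brauer--Manin set \cite[Thm.~0.1]{SS91}. It therefore satisfies weak approximation, and so does $X_m$.
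\end{proof}

\begin{remark}
For $m<4$, the proof of \cite[Thm.~1.1]{MU24} relies on an obstruction at the real place. Lemma~\ref{lem:places}(i) shows that this obstruction is absent when $m<0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In (i), Lemma~\ref{lem:criterion} shows that every strict semi-integral point has $u_1\in\ZZ$. The condition $u_1\notin\ZZ$ defines an open subset of $U_m(\RR)$. It is non-empty, as one sees by swapping the first two coordinates of $\phi(2)$. Hence weak approximation fails at the real place.

For (ii), choose a prime $p$ that ramifies in $\QQ(\sqrt d)$, and a unit $\varepsilon\in\Zp^*$ with $(\varepsilon,d)_p=-1$. Then $p\notin T$. By \eqref{eqn:pullback}, the class $\beta$ takes different values at the local Darmon points $\phi(p^\omega)$ and $\phi(\varepsilon p^\omega)$. Therefore $\sum_{v\notin T}\inv_v\beta(M_v)\ne0$ defines a non-empty open set of strict $T$-adelic points. As $\beta$ is trivial over $\QQ_v$ for $v\in T$, reciprocity shows that this set contains no rational point.
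\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
The group $\Br U_m/\Br\QQ$ is finite \cite[Cor.~2.3]{CTWX20}. Choose representatives $\beta_1,\dots,\beta_r$ and a positive multiple $n$ of $\omega$ that kills them all. Put $\psi(\lambda)=\phi(\lambda^n)$. Residues are multiplied by the ramification index under pullback, so each $\psi^*\beta_j$ is unramified at $\lambda=0$. After subtracting a constant class from $\beta_j$, we may assume that $\psi^*\beta_j$ has value zero there.

Choose a finite set of places $S\supset\{\infty,2,3\}$ such that every $\beta_j$ vanishes on $\sU_m(\Zp)$ for $p\notin S$. For $p\notin S$ put $M_p=\phi(2)$. For $v\in S$ put $M_v=\psi(\lambda_v)$, with $\lambda_v\in\QQ_v^*$ close to $0$. Then $(M_v)$ is a strict adelic Darmon point, since $\omega\mid n$. By the choice of $S$ and by continuity at $\lambda=0$, we have $\beta_j(M_v)=0$ for all $j$ and $v$.
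\end{proof}

\section{Existence of strict semi-integral points}\label{sec:existence}
We now let $k$ and $s$ be integers. The obstruction modulo $4$ used below is from \cite[Prop.~6.1]{GS22}, and we include its proof.

\begin{proposition}\label{prop:progression}
If $m\equiv2\cdot4^\omega+3\bmod{4(4^\omega-1)}$, then $\pair$ has a strict Darmon point, while $\sU_m(\ZZ_2)=\emptyset$.
\end{proposition}

\begin{proof}
Put $k=2^\omega$. The hypothesis says that $m=k^2+4+s(k^2-1)$ for an integer $s\equiv1\bmod4$. By Proposition~\ref{prop:identity}, the point $P(k,s)\in U_m(\QQ)$ has multiplicities $(\omega,0,0)$ at $2$ and $(0,0,0)$ at every other prime. It is therefore a strict Darmon point.

On the other hand, $m\equiv3\bmod4$. The left side of \eqref{eqn:U} is $0$ or $1$ modulo $4$ if at most one $u_i$ is odd, and it is even otherwise. Hence $\sU_m(\ZZ_2)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
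The progression in Proposition~\ref{prop:progression} avoids $0$ and $4$, and it has at least $B/(2(4^\omega-1))-1$ members in $[-B,B]$. Each of them is counted by $N(B)$.
\end{proof}

\begin{example}
For $\omega=2$ the progression is $m\equiv35\bmod60$. The point obtained on $U_{35}$ is $(18,17/4,17/4)$.
\end{example}

To reach almost all $m$, we allow $k$ to be a fraction $a/b$. Let $a>b\ge1$ be coprime $\omega$-th powers and put $q=a^2-b^2$. For $u_2=a/b+b/a$ and $u_3=z/(ab)$, equation \eqref{eqn:U} becomes
\[
  (b^2u_1-z)(a^2u_1-z)=da^2b^2-q^2.
\]
Thus any factorisation $da^2b^2-q^2=ef$ with $e,f\in\QQ$ gives a point of $U_m(\QQ)$, namely
\begin{equation}\label{eqn:general}
  u_1=\frac{f-e}{q},\qquad u_2=\frac{a^2+b^2}{ab},\qquad u_3=\frac{b^2u_1-e}{ab}.
\end{equation}
The exact denominator of $u_2$ is the $\omega$-th power $ab$. By Lemma~\ref{lem:criterion}, the point \eqref{eqn:general} is a strict Darmon point whenever $e$ and $f$ are integers with $e\equiv f\bmod q$.

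\begin{lemma}\label{lem:squares}
Fix $a$, $b$ and $q$ as above. The set of $m$ for which $d$ is the square of a unit modulo $q$, but $\pair$ has no strict Darmon point, has density zero.
\end{lemma}

\begin{proof}
Fix a unit $c$ modulo $q$ and consider $d\equiv c^2\bmod q$. Let $L$ be the set of primes $\ell\nmid ab$ with $\ell\equiv abc\bmod q$. Suppose that some $\ell\in L$ divides $da^2b^2-q^2$. Take $e=\ell$ and let $f$ be the complementary factor. Then $ef\equiv(abc)^2\equiv e^2\bmod q$, so $e\equiv f\bmod q$ and there is a strict Darmon point.

The remaining $d$ avoid one residue class modulo each $\ell\in L$. Their upper density is at most $\prod_{\ell\in L,\,\ell\le y}(1-1/\ell)$ for every $y$. This tends to zero, because $\sum_{\ell\in L}1/\ell$ diverges by Dirichlet's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Suppose first that a second weight, say $\omega_2$, is finite. In \eqref{eqn:general} take $a=2^\omega$, $b=1$ and $e=q^{1-\omega_2}$. Then $f$ is an integer, and $u_1$ has the odd exact denominator $q^{\omega_2}$. Lemma~\ref{lem:criterion} gives the multiplicities $(\omega,0,0)$ at $2$. With the indices $1$ and $2$ interchanged, it gives $(0,\omega_2v_p(q),0)$ at each odd prime $p$. So we have a strict Darmon point for every $m$.

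In general we use the following consequence of Brun's sieve \cite[Thms.~2.5 and 2.6]{HR74}. If $F\in\ZZ[x]$ is non-constant and no prime divides all its values, then there is $\eta>0$ such that, for every large $Y$, some value $F(x)$ with $1\le x\le Y$ has no prime factor below $Y^\eta$.

This applies to $F(x)=(x+1)^{2\omega}-x^{2\omega}$, since $F(0)=1$. The values obtained are odd and at most $Y^{4\omega}$, so they have at most $r=4\omega/\eta$ prime factors. Letting $Y$ grow rapidly, we find pairwise coprime values $q_1,q_2,\dots$ of this kind. Lemma~\ref{lem:squares} applies to each of them, with $a=(x+1)^\omega$ and $b=x^\omega$. The proportion of residues modulo $q_j$ that are squares of units is
\[
  \prod_{p\mid q_j}\frac{p-1}{2p}\ge3^{-r}.
\]
By the Chinese remainder theorem for $q_1,\dots,q_J$, the set of $m$ with no strict Darmon point has upper density at most $(1-3^{-r})^J$. As $J$ is arbitrary, its density is zero.

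Finally, $\sU_m(\bA_\ZZ)$ is empty if and only if $m\equiv3\bmod4$ or $m\equiv\pm3\bmod9$ \cite[Prop.~6.1]{GS22}. These $m$ have density $1-\frac34\cdot\frac79=\frac5{12}$, and so $N(B)\sim5B/6$.
\end{proof}

\end{document}
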